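\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\PP}{\mathrm P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Log Gaussian Cox processes\\ are not cluster processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random environment and the clustering of offspring around parents can generate exactly the same point process. This paper shows that log Gaussian Cox processes are free of this ambiguity. If the covariance function is H\"older continuous and not constant, such a process is not the superposition of two or more independent identically distributed point processes. In particular, it is not a Poisson cluster process. In the stationary case, a large class of dependent parent processes is excluded as well. We also study whether a log Gaussian Cox process is determined by its joint intensities. For Mat\'ern covariance functions it is not, even among stationary mixing Cox processes. For the Bessel covariance function it is determined among all Cox processes.
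\end{abstract}

\section{Introduction}

Two mechanisms are commonly used to explain aggregation in a spatial point pattern. Either the points respond independently to an unobserved random environment, which gives a Cox process, or they are offspring scattered around unobserved parents, which gives a cluster process. Bartlett (1964) showed that the two mechanisms can produce the same distribution, in which case no amount of data separates them. Shot-noise Cox processes (M{\o}ller, 2003) have this double interpretation.

We study the problem for log Gaussian Cox processes (LGCPs), introduced by Coles and Jones (1991) and M{\o}ller et al.\ (1998). Bartlett's warning is repeated in the literature on these models (Diggle et al., 2013), and they are often compared with particular cluster models. For instance, Coeurjolly et al.\ (2017) find the Palm distributions of an LGCP and use the resulting $J$-function to compare it with a Mat\'ern cluster process. Such comparisons leave open whether some other cluster process reproduces the LGCP exactly.

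There are reasons to think that one might. Poisson cluster processes are closely tied to infinite divisibility, and the log normal distribution is infinitely divisible (Thorin, 1977), as Kerscher (2001) notes in this context. Also, Cox processes driven by squared Gaussian fields are infinitely divisible for a substantial class of covariance functions (Eisenbaum and Kaspi, 2006; McCullagh and M{\o}ller, 2006). We know of no earlier answer for LGCPs.

Our main result is that Thorin's theorem gives the only examples. Under a H\"older condition, an LGCP on a connected region is infinitely divisible only if its covariance function is constant. Otherwise it cannot even be split into two independent identically distributed parts. This holds in every dimension, at every intensity, and without stationarity. For stationary LGCPs we also allow dependent parents, such as Cox, Strauss or determinantal parents, and show that the only possible cluster mechanism is independent thinning.

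We also treat a question met by Coeurjolly et al.\ (2017), who could not establish that an LGCP is determined by its joint intensities. For the Mat\'ern family we show that it is not. Among Cox processes, however, the answer depends on the covariance function.

Section~\ref{s:pre} fixes the setting. Section~\ref{s:cluster} contains the results on cluster representations and Section~\ref{s:moments} those on joint intensities. Section~\ref{s:conc} lists what remains open. The proofs are in Appendix~A.

\section{Preliminaries}\label{s:pre}

Let $S\subseteq\R^d$, $d\ge1$, be open and connected. A point process $\bX$ on $S$ is a random counting measure which is finite on compact sets. Thus $\bX(B)$ is the number of points in $B$, and superposition is addition. We write $o$ for the origin, $B(x,r)$ for a closed ball, and $|B|$ for Lebesgue measure. For joint intensities $\rho^{(n)}$, reduced Palm processes $\bX^!_{x_1,\ldots,x_n}$ and mixing, see Daley and Vere-Jones (2008). We put $\rho=\rho^{(1)}$.

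\subsection{Cluster processes and infinite divisibility}

A cluster process is a sum $\sum_{p\in\Phi}\bX_p$, where $\Phi$ is a point process of parents and, given $\Phi$, the clusters $\bX_p$ are independent with distributions depending only on $p$. It is a Poisson cluster process if $\Phi$ is a Poisson process, on any space. Examples are Neyman--Scott, shot-noise Cox and linear Hawkes processes.

Call $\bX$ \emph{$r$-divisible} if it is distributed as a sum of $r$ independent identically distributed point processes, and \emph{infinitely divisible} if this holds for all $r$. Splitting the parents at random shows that Poisson cluster processes are infinitely divisible.

Suppose that $\bX$ has positive void probabilities on compact sets. Then $\bX$ is infinitely divisible if and only if, for all disjoint relatively compact Borel sets $B_1,\ldots,B_k$, every non-constant term of the power series
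\begin{equation}\label{e:logpgf}
\log\E\prod_{i=1}^k z_i^{\bX(B_i)}
\end{equation}
has a non-negative coefficient (see Daley and Vere-Jones, 2008, Section~10.2). A Cox process may be infinitely divisible although its random intensity is not (Shanbhag and Westcott, 1977). It is therefore not enough to study the random intensity.

\subsection{Log Gaussian Cox processes}

From now on $\bX$ is the Cox process driven by $\Lambda(u)=\exp\{\mu(u)+Y(u)\}$. Here $\mu$ is a locally bounded Borel function and $\bY=\{Y(u)\}_{u\in S}$ is a centered Gaussian field with covariance function $c$. We assume that for each compact subset of $S$ there are $K,\alpha>0$ such that, on this subset,
\begin{equation}\label{e:holder}
\E\{Y(u)-Y(v)\}^2\le K\|u-v\|^{2\alpha}.
\end{equation}
We take $\bY$ to be continuous. The Mat\'ern, powered exponential, Cauchy, spherical and Bessel models all satisfy \eqref{e:holder}. By the stationary case we mean that $S=\R^d$, $\mu$ is constant and $c(u,v)=\tilde c(u-v)$.

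The joint intensities are $\rho^{(n)}(x_1,\ldots,x_n)=\E\prod_i\Lambda(x_i)$. Theorem~1 of Coeurjolly et al.\ (2017) says that $\bX^!_{x_1,\ldots,x_n}$ is the LGCP obtained by adding $\sum_ic(\cdot,x_i)$ to $\mu$.

\section{Cluster representations of log Gaussian Cox processes}\label{s:cluster}

\subsection{Poisson parents}

\begin{theorem}\label{t:main}
For the LGCP $\bX$ the following are equivalent:
\begin{itemize}
\item[(i)] $\bX$ is $r$-divisible for some $r\ge2$;
\item[(ii)] $\bX$ is infinitely divisible;
\item[(iii)] $c$ is constant on $S\times S$.
\end{itemize}
In particular, if $c$ is not constant, then $\bX$ is not a Poisson cluster process.
\end{theorem}

In case (iii), $\bX$ is a mixed Poisson process. Since $S$ may be a small ball, the theorem also applies within any connected open observation window.

The proof studies the rare event that about $e^n$ points fall near a location $x_0$. On this event the field is shifted by a multiple of $c(\cdot,x_0)$, as it is under a Palm distribution of high order, and the counts reveal $\bY$ very precisely. If $\bX$ were divisible, nearly all these points would come from one component. This is the principle of a single big jump for heavy-tailed sums (Foss et al., 2013).

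Two components would then be large together with probability at least $e^{-Kn^2}$. So, with at least this probability, $\bY$ would have to imitate $\log(e^{Y'}+e^{Y''})$ for independent shifted copies $\bY'$ and $\bY''$. If the shifts differ, this function has a kink, and $\bY$ must be rough to imitate it. If they agree, its local fluctuations can have half the variance of those of $\bY$, and a rough field does this with much smaller probability.

\begin{corollary}\label{c:palm}
Suppose that $c$ is not constant.
\begin{itemize}
\item[(a)] There are finitely many relatively compact sets whose counts have a joint distribution at positive total variation distance from the set of all corresponding distributions for Poisson cluster processes.
\item[(b)] It is false that, for almost every $x$, $\bX^!_x$ is distributed as $\bX+\Xi_x$ with $\Xi_x$ a point process independent of $\bX$.
\end{itemize}
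\end{corollary}

For $c\ge0$, Coeurjolly et al.\ (2017) couple the two processes so that $\bX\subseteq\bX^!_x$. By (b), the additional points cannot be made independent of $\bX$, as they are for a shot-noise Cox process.

Part (a) comes from a negative coefficient $\kappa$ in \eqref{e:logpgf}. This coefficient is a continuous function of finitely many count probabilities. For a stationary ergodic process, spatial averages over growing cubes therefore give a strongly consistent estimate $\hat\kappa$. If $\bX$ is stationary and ergodic, the inequality $\hat\kappa<\kappa/2$ eventually holds under $\bX$, and it eventually fails under every stationary ergodic Poisson cluster process. Thus a single realization separates $\bX$ from that whole class.

\subsection{Dependent parents}

In applications the parents may themselves be aggregated or regular, as for the generalized shot-noise Cox processes of M{\o}ller and Torrisi (2005). We allow any stationary parent process $\Phi$ with a pair correlation function $g_\Phi$ such that, for some $\beta>0$,
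\begin{equation}\label{e:parent}
|\{x\in\R^d:g_\Phi(x)<t\}|=O(t^\beta)\qquad\text{as }t\downarrow0.
\end{equation}
This holds if $g_\Phi$ is bounded away from zero, as for Poisson, shot-noise Cox and log Gaussian Cox processes, and for Strauss processes without a hard core. It also holds for stationary determinantal processes, where $g_\Phi(x)$ is at least a constant times $\min(1,\|x\|^2)$. No assumption is made on the size or shape of the clusters.

\begin{theorem}\label{t:parents}
Let $\bX$ be stationary with $\tilde c(x)<\tilde c(o)$ for all $x\ne o$. Suppose that $\bX$ is distributed as $\sum_{p\in\Phi}(p+\bC_p)$, where $\Phi$ is a stationary point process satisfying \eqref{e:parent}, the $\bC_p$ are independent copies of a point process $\bC$ and are independent of $\Phi$, and $p+\bC_p$ denotes the translate by $p$. Then there is a fixed $v\in\R^d$ such that, almost surely, $\bC$ is either empty or the single point $v$.
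\end{theorem}

So $\bX$ must be an independent thinning of a translate of $\Phi$. Neither multiple offspring nor random displacement is possible. The remaining case does occur, since $\bX$ is an independent thinning of the LGCP with a larger $\mu$. The condition on $\tilde c$ holds whenever $\tilde c(o)>0$ and $\tilde c$ vanishes at infinity.

\section{Joint intensities of stationary log Gaussian Cox processes}\label{s:moments}

In this section $\bX$ is stationary. Coeurjolly et al.\ (2017) consider a sufficient condition, due to Macchi (1975), for the joint intensities to determine the distribution. It requires an exponential moment of $\int_B\Lambda$. By Jensen's inequality it fails whenever $\int_BY$ has positive variance. They also point to the indeterminacy of the log normal distribution (Heyde, 1963), which is relevant when $c$ is constant. Heyde's example perturbs one scalar random factor, and an ergodic field has no such factor.

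\begin{theorem}\label{t:indet}
Suppose that $\tilde c$ vanishes at infinity and that its spectral measure dominates $a(1+\|\xi\|^2)^{-s}\dd\xi$ for some $a,s>0$. Then there are stationary mixing Cox processes $\bX^\theta$, indexed by an interval around $0$, such that $\bX^0$ is distributed as $\bX$, all $\bX^\theta$ have the same joint intensities of every order, and their distributions are mutually singular. They are isotropic if $\bX$ is.
\end{theorem}

The theorem covers every Mat\'ern covariance function, including the exponential one. For these models, summaries based on joint intensities cannot confirm log normality, whatever their order. Void probabilities, which determine the distribution, carry strictly more information.

As in the classical constructions of Stieltjes and Krein, the proof annihilates all moments by a contour integral. The new step is to do so by a local perturbation of the field. For this we use imaginary Cameron--Martin shifts with compact support, whose exponentials are Blaschke factors. Some assumption on the covariance function is needed, as the next theorem shows.

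\begin{theorem}\label{t:det}
Suppose that the spectral measure of $\tilde c$ is supported by a compact set not containing the origin. Then every Cox process on $\R^d$ with the same joint intensities as $\bX$ is distributed as $\bX$.
\end{theorem}

An example is the planar Bessel model $\tilde c(x)=\sigma^2J_0(\|x\|/\alpha)$. Here the moments determine the random intensity as a whole, although the moments of a single $\Lambda(x)$ do not determine its distribution. The proof uses exponential sums with positive integer coefficients which tend to zero, an idea from approximation theory (Borodin and Konyagin, 2018). It also uses the fact that smooth curves generate linear subspaces within closed groups (cf.\ Ancel et al., 1994). We prove the versions that we need.

\section{Concluding remarks}\label{s:conc}

Theorems~\ref{t:main} and~\ref{t:parents} concern exact identifiability. Their proofs use rare events and give no useful bound on the amount of data needed. It would be valuable to find an explicit negative coefficient of low order in \eqref{e:logpgf} for the common planar models, since this would give a practical diagnostic.

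Condition \eqref{e:parent} excludes hard core parents, and we do not know whether Theorem~\ref{t:parents} holds for them. Theorems~\ref{t:indet} and~\ref{t:det} do not cover all covariance functions; the Gaussian covariance function satisfies neither hypothesis. Finally, Theorem~\ref{t:det} does not exclude a competitor which is not a Cox process.

\appendix
\section{Proofs}

We use the Cameron--Martin formula, Dudley's bound, and the inequalities of Borell--TIS and Anderson (see Lifshits, 2012). The letter $K$ denotes a positive constant which does not depend on $n$ and may change from line to line.

\subsection{Three lemmas}\label{a:lemmas}

Assume that $c$ is not constant. Then the continuous map $u\mapsto Y(u)\in L^2$ is not constant, and $Y(u_1)\ne0$ for some $u_1$. Since $S$ is connected, the closed set $\{u:Y(u)=Y(u_1)\text{ a.s.}\}$ has a boundary point $x_0\in S$. Thus $\sigma^2=c(x_0,x_0)>0$, and the map is not constant on any neighbourhood of $x_0$.

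Let $H$ be the reproducing kernel Hilbert space of $c$, with norm $|\cdot|$. For $h\in H$, let $Y[h]$ be the element of the closed linear span of $\bY$ with $\Cov\{Y[h],Y(u)\}=h(u)$. Put $h_0=c(\cdot,x_0)/\sigma^2$, so that $|h_0|=1/\sigma$.

Fix any $\eta\in(0,10^{-3}]$. Choose a closed ball $W\subset S$ centered at $x_0$ on which
\[
|h_0(u)-1|\le\eta,\qquad c(u,u)\le(1+\eta)\sigma^2 .
\]
Let $W_0$ be the concentric ball of half the radius, and let
$\mathcal H=\{h\in H:|h-h_0|\le\eta/\sigma\}$.
Every $h\in\mathcal H$ satisfies $|h|\le(1+\eta)/\sigma$ and $h\ge1-3\eta$ on $W$.

We let $n\to\infty$ and put
\[
Q=n^2/(2\sigma^2),\qquad \eps_n=e^{-\sqrt n}.
\]
We write $a_n\lesssim b_n$ if $a_n\le b_ne^{o(n^2)}$ for large $n$. A sequence of probabilities, or of events, is \emph{negligible} if it is $\lesssim e^{-tn^2}$ for every $t$.

For $u\in W_0$, let $B_n(u)=B(u,e^{-n/(4d)})$ and $m_n(u)=\int_{B_n(u)}e^{\mu(v)}\dd v$. For large $n$ we have $B_n(u)\subset W$ and $e^{-n/4}/K\le m_n(u)\le Ke^{-n/4}$. For a point configuration $\bx$, define
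\[
\ell_n(\bx)(u)=\log\frac{\bx(B_n(u))}{m_n(u)} .
\]

\begin{lemma}\label{l:read}
(a) Let $D_1,D_2\subset S$ be compact, and let $v>0$ bound the variance of $\{Y(u_1)+Y(u_2)\}/2$ for $u_i\in D_i$. Then, as $t\to\infty$,
\[
\PP\{\bX(D_1)\ge e^t,\ \bX(D_2)\ge e^t\}\le\exp\{-t^2/(2v)+o(t^2)\}.
\]
(b) Let $T_n\subset W_0$ have at most $n^3$ points. Outside a negligible event, every $u\in T_n$ with $\max\{Y(u),\ell_n(\bX)(u)\}\ge0.9n$ satisfies $|\ell_n(\bX)(u)-Y(u)|\le\eps_n$.
\end{lemma}

\noindent{\it Proof of Lemma~\ref{l:read}:}
A Poisson variable $N$ with mean $M$ satisfies $\PP(N\ge x)\le e^{-x}$ for $x\ge e^2M$.

(a) Take $K$ large. If $\max_{D_i}Y\le t-K$ for some $i$, the conditional probability of the event is at most $\exp(-e^t)$. Otherwise the maximum of $\{Y(u_1)+Y(u_2)\}/2$ exceeds $t-K$, and the Borell--TIS inequality applies.

(b) It suffices to give a bound for one $u$ which is uniform over $W_0$. By \eqref{e:holder} and Dudley's bound, the maximum of $|Y(v)-Y(u)|$ over $v\in B_n(u)$ has mean at most $Ke^{-\alpha n/(4d)}$. The standard deviations obey the same bound. By Borell--TIS, this maximum is at most $\eps_n/2$ outside a negligible event. The conditional mean $M$ of $N=\bX(B_n(u))$ then satisfies $|\log\{M/m_n(u)\}-Y(u)|\le\eps_n/2$.

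If $M\ge e^{0.6n}$, then $|\log(N/M)|\le\eps_n/2$ except with conditional probability at most $2\exp(-\eps_n^2M/K)$. If $M<e^{0.6n}$, then $Y(u)<0.9n$ for large $n$. In that case $\ell_n(\bX)(u)\ge0.9n$ requires $N\ge e^{0.65n}/K$, which has negligible probability. \qed

\medskip
Let $\bY'$ and $\bY''$ be independent copies of $\bY$. A \emph{test sequence} consists of $h',h''\in\mathcal H$ and, for large $n$, sets $T_n\subset W_0$ with at most $n^3$ points and Borel sets $A_n\subseteq\R^{T_n}$, such that
\begin{equation}\label{e:test}
\PP(V_n\in A_n)\gtrsim1,\qquad\text{where }V_n=\log\big(e^{nh'+Y'}+e^{nh''+Y''}\big).
\end{equation}
Here and below, functions are restricted to $T_n$ when tested for membership of a subset of $\R^{T_n}$. We write $A^\eps$ for the closed $\eps$-neighbourhood of $A$ in the maximum norm.

The next lemma concerns only the Gaussian field.

\begin{lemma}\label{l:gauss}
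There is a test sequence for which the following bound fails:
\begin{equation}\label{e:imitate}
\PP(Y\in A_n^{4\eps_n})\gtrsim e^{-3Q}.
\end{equation}
\end{lemma}

\noindent{\it Proof of Lemma~\ref{l:gauss}:}
Suppose that \eqref{e:imitate} holds for every test sequence. For finite $T\subset W_0$ and $f\in\R^T$, let $|f|_T$ be the least norm of an extension of $f$ in $H$, or $\infty$ if there is none. This function of $f$ is lower semicontinuous. The variable $|Y|_T^2$ is chi-squared, with degrees of freedom equal to the rank of the covariance matrix on $T$.

\emph{Step 1: positive parts.} We claim that $f^+=\max(f,0)$ satisfies
\begin{equation}\label{e:plus}
|f^+|_T\le(3/\eta)|f|_T .
\end{equation}
By homogeneity we may assume $|f|_T=\eta/\sigma$. Take $T_n=T$ and $h'=h_0$, and take $h''\in\mathcal H$ equal to $h_0+f$ on $T$. Then $V_n/n\to h_0+f^+$ on $T$. Let $D_\delta$ be the closed ball of radius $\delta$ about $h_0+f^+$ in the maximum norm. The sets $A_n=nD_\delta$ give a test sequence, so $\PP(Y\in nD_{2\delta})\gtrsim e^{-3Q}$. The chi-squared tail bound gives $\inf_{y\in D_{2\delta}}|y|_T^2\le3/\sigma^2$. Letting $\delta\to0$ yields $|h_0+f^+|_T\le\sqrt3/\sigma$. Hence $|f^+|_T\le3/\sigma$, which is \eqref{e:plus}.

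\emph{Step 2: non-degeneracy.} Choose an integer $b$ with $2^b\ge7/\eta$. Suppose that $T=\{u_1,\ldots,u_k\}$, $k\ge2$, and that $\Var\{Y(u_i)\mid Y(u_j)\}\ge w^2>0$ for all $i\ne j$. We claim that
\begin{equation}\label{e:nondeg}
|f|_T\le k(4k)^bw^{-1}\max_T|f|,\qquad f\in\R^T .
\end{equation}
Since $\min(f,g)=f-(f-g)^+$, \eqref{e:plus} gives $|\min(f,g)|_T\le2^b\max(|f|_T,|g|_T)$. Taking minima in pairs, the minimum of at most $k$ functions has norm at most $(2k)^b$ times the largest of their norms. The function
\[
f_{ij}(u)=\frac{\Cov\{Y(u),Y(u_i)\mid Y(u_j)\}}{\Var\{Y(u_i)\mid Y(u_j)\}}
\]
equals $1$ at $u_i$, equals $0$ at $u_j$, and has norm at most $1/w$. On $T$, the indicator of $u_i$ is therefore $(\min_{j\ne i}f_{ij})^+$, and its norm is at most $(4k)^b/w$. This proves \eqref{e:nondeg}. In particular, the covariance matrix on $T$ has full rank.

\emph{Step 3: the contradiction.} Now take $h'=h''=h_0$. The fields $\bar Y=(Y'+Y'')/2$ and $\Delta=(Y'-Y'')/2$ are independent, each is distributed as $Y/\sqrt2$, and
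\begin{equation}\label{e:cosh}
V_n=nh_0+\log2+\bar Y+\log\cosh\Delta .
\end{equation}
On $W$ we have $c(u,u)\ge\sigma^2h_0(u)^2\ge\sigma^2/2$. Put $Z(u)=Y(u)/\sqrt{c(u,u)}$.

Suppose first that $u\mapsto Z(u)\in L^2$ is constant on $W_0$. By the choice of $x_0$, there are $u,v\in W_0$ with $c(u,u)\ne c(v,v)$. On $T_n=\{u,v\}$, the vectors $Y$, $\bar Y$ and $h_0$ lie on one line $L$ through the origin. The point $(\log2,\log2)$ has distance $2a>0$ from $L$. Let $A_n$ be the set of points at distance at least $a$ from $L$. By \eqref{e:cosh}, $\PP(V_n\in A_n)$ is bounded away from zero. But $\PP(Y\in A_n^{4\eps_n})=0$ for large $n$, contradicting \eqref{e:imitate}.

Suppose next that $Z$ is not constant on $W_0$. Put $k=n^3$ and $\delta=k^{-b-4}$. For large $n$, the intermediate value theorem gives $u_1,\ldots,u_k\in W_0$ with
\[
\|Z(u_j)-Z(x_0)\|_2=j\delta/k .
\]
Let $T=T_n=\{u_1,\ldots,u_k\}$. For $i\ne j$, the correlation of $Z(u_i)$ and $Z(u_j)$ lies in $[0,1-\delta^2/(2k^2)]$. So Step~2 applies with $w=\sigma\delta/(2k)$, and
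\begin{equation}\label{e:norm}
|f|_T\le Kk^{b+2}\delta^{-1}\max_T|f| .
\end{equation}

Regress each $Z(u_j)$ on $Z(x_0)$. The residuals are independent of $Z(x_0)$ and have variances at most $\delta^2$. By Chebyshev's inequality, they are all bounded in absolute value by $k\delta$ with probability at least $1-1/k$. Also $\PP\{|Z(x_0)|\le\delta\}\ge\delta/2$. Hence
\[
\PP\big(\max_T|\Delta|\le2\sigma k\delta\big)\ge\delta/4 .
\]
On this event, $0\le\log\cosh\Delta\le\Delta^2/2$ and \eqref{e:norm} give $|\log\cosh\Delta|_T\le Kk^{b+4}\delta=K$. Independently, $|\bar Y|_T^2$ is distributed as $\chi^2_k/2$, so $|\bar Y|_T\le0.75\sqrt k$ with probability tending to one. Thus
\[
A_n=\{y:|y-nh_0-\log2|_T\le0.8\sqrt k\}
\]
satisfies $\PP(V_n\in A_n)\ge\delta/8$ for large $n$. As $\delta$ is a fixed power of $n$, this is a test sequence.

Since $\eps_n$ decays faster than any power of $n$, \eqref{e:norm} shows that $A_n^{4\eps_n}$ lies in the $|\cdot|_T$-ball with the same center and radius $0.9\sqrt k$. By Anderson's inequality and Chernoff's bound,
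\[
\PP(Y\in A_n^{4\eps_n})\le\PP(\chi_k^2\le0.81k)\le e^{-n^3/100}.
\]
This contradicts \eqref{e:imitate}. \qed

\medskip
Now suppose that $\bX$ is distributed as a sum $\sum_{p\in\Phi}\bX_p$ of countably many point processes, called \emph{pieces}. The index set $\Phi$ may be random. By drawing $\bY$ from its conditional distribution given $\bX$, we may assume that everything is defined on one probability space and that $\bX=\sum_p\bX_p$. Let
\[
\nu(F)=\E\sum_{p\in\Phi}1(\bX_p\in F),\qquad \tau=1-6\eta .
\]
The measure $\nu$ is finite on configurations which meet $W$.

Given a test sequence, let $\mathcal A_n$ be the set of pairs of configurations $(\bx',\bx'')$ such that $\bx'(W)\ge e^{\tau n}$, $\bx''(W)\ge e^{\tau n}$, and $\ell_n(\bx'+\bx'')$ belongs to $A_n^{2\eps_n}$ and is at least $0.9n$ on $T_n$. Let $N_n$ be the number of ordered pairs $p\ne q$ with
\[
(\bX_p,\bX_q)\in\mathcal A_n,\qquad(\bX-\bX_p-\bX_q)(W)<e^{n/2}.
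\]
Finally, let $E_n$ be the event that $\bX(W)\ge e^{(1-5\eta)n}$ and $(\bX-\bX_p)(W)\ge e^{n/2}$ for every $p$. On $E_n$ the count is large but no single piece accounts for it.

\begin{lemma}\label{l:two}
The following hold for every test sequence.
\begin{itemize}
\item[(a)] If $\PP(E_n)\lesssim e^{-(1+20\eta)Q}$, then $(\nu\otimes\nu)(\mathcal A_n)\gtrsim e^{-(2+5\eta)Q}$.
\item[(b)] If $\E N_n\gtrsim e^{-3Q}$, then \eqref{e:imitate} holds.
\end{itemize}
\end{lemma}

\noindent{\it Proof of Lemma~\ref{l:two}:}
(a) Take two independent copies of the field, the process and its pieces, marked by $'$ and $''$. Let $F_n$ be the set of pairs of continuous functions $(y',y'')$ such that $\log(e^{y'}+e^{y''})\in A_n$ and $y',y''\ge(1-4\eta)n$ on $W$. By the Cameron--Martin formula,
\begin{align*}
\PP\{(Y',Y'')\in F_n\}={}&e^{-n^2(|h'|^2+|h''|^2)/2}\\
&\times\E\big[1\{(Y'+nh',Y''+nh'')\in F_n\}\,e^{-nY'[h']-nY''[h'']}\big].
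\end{align*}
The indicator equals one if $V_n\in A_n$ and $Y',Y''\ge-\eta n$ on $W$. The latter condition fails with probability at most $e^{-n^2/K}$ for large $n$. For each fixed $\delta>0$, so does the condition $Y'[h']+Y''[h'']\le\delta n$. Using \eqref{e:test} and letting $\delta\to0$, we obtain
\begin{equation}\label{e:lower}
\PP\{(Y',Y'')\in F_n\}\gtrsim e^{-2(1+\eta)^2Q}\ge e^{-(2+5\eta)Q}.
\end{equation}

We remove three kinds of events from this one. The first are the negligible events of Lemma~\ref{l:read}(b). The second is that $\bX'(W)$ or $\bX''(W)$ is less than $e^{(1-5\eta)n}$. This is negligible on the event in \eqref{e:lower}, since the conditional means are at least $e^{(1-4\eta)n}/K$. The third are $E_n'$ and $E_n''$. By independence, each of these removes probability at most
\[
\PP(E_n)\,\PP\{Y(x_0)\ge(1-4\eta)n\}\lesssim e^{-(2+12\eta)Q}.
\]
The remaining event still has probability $\gtrsim e^{-(2+5\eta)Q}$.

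On the remaining event there are pieces $\bX'_p$ and $\bX''_q$ which contain all but fewer than $e^{n/2}$ of the points of $\bX'$ and $\bX''$ in $W$. For $u\in T_n$, Lemma~\ref{l:read}(b) shows that $\ell_n(\bX'+\bX'')(u)$ is within $\eps_n$ of $\log\{e^{Y'(u)}+e^{Y''(u)}\}$. In particular, $\bX'+\bX''$ has at least $e^{0.7n}$ points in $B_n(u)$. Deleting at most $2e^{n/2}$ points changes $\ell_n$ by less than $\eps_n$. Hence $(\bX'_p,\bX''_q)\in\mathcal A_n$ for large $n$. The expected number of such pairs is $(\nu\otimes\nu)(\mathcal A_n)$, which proves (a).

(b) If $(p,q)$ is counted by $N_n$, every other piece has fewer than $e^{n/2}$ points in $W$. So $N_n\le2$ and $\PP(N_n\ge1)\ge\E N_n/2$. For such a pair, $\bX_p+\bX_q$ has at least $e^{0.65n}/K$ points in each $B_n(u)$, $u\in T_n$. Adding the other pieces increases $\ell_n$ by less than $\eps_n$. Thus $\ell_n(\bX)$ belongs to $A_n^{3\eps_n}$ and is at least $0.9n$ on $T_n$. By Lemma~\ref{l:read}(b), $Y\in A_n^{4\eps_n}$ outside a negligible event. \qed

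\subsection{Cluster representations}

\noindent{\it Proof of Theorem~\ref{t:main}:}
If $c$ is constant, then $\Lambda$ is $e^\mu$ times a single log normal variable. By Thorin (1977), this variable is a sum of $r$ independent identically distributed non-negative variables, for every $r$. The corresponding Cox processes give (ii). Clearly (ii) implies (i).

Suppose that (i) holds and $c$ is not constant. Use Section~\ref{a:lemmas} with $\eta=10^{-3}$ and $\Phi=\{1,\ldots,r\}$. On $E_n$, for large $n$, some piece has at least $e^{\tau n}$ points in $W$, and the others together have at least $e^{n/2}$. These two counts are independent, and each is at most $\bX(W)$. By Lemma~\ref{l:read}(a) with $D_1=D_2=W$,
\[
\PP(E_n)\lesssim\exp\Big(-\frac{\tau^2+1/4}{1+\eta}\,Q\Big)\le e^{-(1+20\eta)Q}.
\]
By independence and Lemma~\ref{l:two}(a), every test sequence satisfies
\[
\E N_n\ge\frac{r-1}{r}\,(\nu\otimes\nu)(\mathcal A_n)\,\PP\{\bX(W)<e^{n/2}\}\gtrsim e^{-3Q}.
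\]
Lemma~\ref{l:two}(b) now contradicts Lemma~\ref{l:gauss}. \qed

\medskip
\noindent{\it Proof of Corollary~\ref{c:palm}:}
By Theorem~\ref{t:main}, there are sets $B_1,\ldots,B_k$ for which a non-constant term of \eqref{e:logpgf} has a negative coefficient. This coefficient is a polynomial in finitely many ratios of count probabilities to the void probability. So it remains negative in a total variation neighbourhood, which proves (a).

Let $G(z)$ be the expectation in \eqref{e:logpgf}. If the representation in (b) existed, the Campbell--Mecke formula would give
\[
\frac{\partial G}{\partial z_i}=\int_{B_i}\rho(x)\,\E\prod_jz_j^{\bX^!_x(B_j)}\dd x=G(z)\int_{B_i}\rho(x)\,\E\prod_jz_j^{\Xi_x(B_j)}\dd x .
\]
Each $\partial\log G/\partial z_i$ would then have non-negative coefficients, a contradiction. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{t:parents}:}
Put $\bX_p=p+\bC_p$ and $\sigma^2=\tilde c(o)$, and let $\lambda$ be the intensity of $\Phi$. Then $\rho=\lambda\,\E\bC(\R^d)$, so $\lambda$ and $\E\bC(\R^d)$ are positive and finite. Moreover,
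\[
\nu(F)=\lambda\int\PP(p+\bC\in F)\dd p .
\]
Since $\bX$ has no multiple points, it suffices to show that the support of the measure $\E\bC$ is a single point. Suppose that it contains $v_1\ne v_2$.

\emph{Step 1: the parents have a lighter tail than $\bX$.} Choose $r_0>0$ such that the balls $D_i=B(v_i,2r_0)$ are disjoint. By the assumption on $\tilde c$ and compactness, Lemma~\ref{l:read}(a) applies with $v=\sigma^2/(1+\gamma)$ for some $\gamma\in(0,1]$. Let
$\pi_0=\min_i\PP\{\bC(B(v_i,r_0))\ge1\}>0$,
and let $U\subset B(o,r_0)$ be a half-open cube.

Given $\Phi$, each $\bX(D_i)$ stochastically dominates a binomial variable with parameters $\Phi(U)$ and $\pi_0$. When $\Phi(U)$ is large, both counts therefore exceed $\pi_0\Phi(U)/2$ with conditional probability at least $1/2$. Hence
\[
\PP\{\Phi(U)\ge e^t\}\le\exp\{-(1+\gamma)t^2/(2\sigma^2)+o(t^2)\}.
\]
Integration shows that all moments of $\Phi(U)$ are finite and that
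\begin{equation}\label{e:moments}
\E\,\Phi(U)^j\le\exp\Big\{\frac{\sigma^2j^2}{2(1+\gamma)}+o(j^2)\Big\},\qquad j\to\infty .
\end{equation}
We now use Section~\ref{a:lemmas} with $x_0=o$ and $\eta=\min(\beta,\gamma)/1000$.

\emph{Step 2: sums over the parents.} Tile $\R^d$ by translates $U_z$ of $U$, and let $W^+$ be $W$ enlarged by the diameter of $U$. For a non-decreasing function $f$ with $f(0)=0$, put $a_f(p)=\E f\{\bC(W-p)\}$. If $p,p'\in U_z$, then $W-p\subseteq W^+-p'$. Averaging over $p'$ gives
\begin{equation}\label{e:sup}
\sum_z\sup_{U_z}a_f\le\frac1{\lambda|U|}\int f\{\bx(W^+)\}\,\nu(\mathrm d\bx).
\end{equation}
By Minkowski's inequality and stationarity,
\begin{equation}\label{e:mink}
\Big\|\sum_{p\in\Phi}a_f(p)\Big\|_j\le\|\Phi(U)\|_j\sum_z\sup_{U_z}a_f .
\end{equation}

First take $f(y)=y$. Then $M=\E\{\bX(W)\mid\Phi\}$ satisfies $\|M\|_j\le K\|\Phi(U)\|_j$ for all $j\ge1$. Markov's inequality with $j=\lceil(1+\gamma)\tau n/\sigma^2\rceil$ and \eqref{e:moments} give
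\begin{equation}\label{e:mean}
\PP(M\ge e^{\tau n})\lesssim e^{-(1+\gamma)\tau^2Q}\le e^{-(1+20\eta)Q}.
\end{equation}

Next, for fixed $t>0$, put $a_t(p)=\PP\{\bC(W-p)\ge e^{tn}\}$ and $R_t=\sum_{p\in\Phi}a_t(p)$. Since $\bX(W^+)$ has moments of all orders, H\"older's inequality and Lemma~\ref{l:read}(a) give
\[
\nu\{\bx:\bx(W^+)\ge e^{tn}\}\le\E\big[\bX(W^+)1\{\bX(W^+)\ge e^{tn}\}\big]\lesssim e^{-t^2Q}.
\]
By \eqref{e:sup} and \eqref{e:mink}, for every fixed $j$,
\begin{equation}\label{e:R}
\sup_pa_t(p)+\int a_t(p)\dd p+\|R_t\|_j\lesssim e^{-t^2Q}.
\end{equation}
Finally, $R_*=\PP\{\bX(W)\ge e^{n/2}\mid\Phi\}$ satisfies
\begin{equation}\label{e:rest}
\|R_*\|_2\le\PP\{\bX(W)\ge e^{n/2}\}^{1/2}\lesssim e^{-Q/8}.
\end{equation}

\emph{Step 3: a large count comes from one cluster.} Call a cluster small if it has fewer than $e^{\eta n}$ points in $W$. Let $N$ be the total number of points in $W$ from small clusters. By conditional independence and the inequality $e^x\le1+2x$ on $[0,1]$,
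\[
\E\{\exp(Ne^{-\eta n})\mid\Phi\}\le\exp(2Me^{-\eta n}).
\]
So the event that $M<e^{\tau n}$ and $N\ge e^{(1-5\eta)n}/2$ is negligible. Put $J=\lceil2/\eta^2\rceil$. The probability that at least $J$ clusters are not small is at most $\E R_\eta^J\lesssim e^{-2Q}$.

Outside these two events and the one in \eqref{e:mean}, $E_n$ implies that some cluster has at least $e^{(1-5\eta)n}/(2J)\ge e^{\tau n}$ points in $W$, while the others together have at least $e^{n/2}$. By conditional independence, \eqref{e:R} and \eqref{e:rest}, this has probability at most
\[
\E(R_\tau R_*)\lesssim e^{-(\tau^2+1/8)Q}.
\]
Altogether $\PP(E_n)\lesssim e^{-(1+20\eta)Q}$.

\emph{Step 4: two large clusters.} Fix a test sequence. With $\bC'$ and $\bC''$ independent copies of $\bC$, let
\[
a(p,q)=\PP\{(p+\bC',q+\bC'')\in\mathcal A_n\}\le a_\tau(p)a_\tau(q).
\]
Lemma~\ref{l:two}(a) gives $\iint a(p,q)\dd p\dd q\gtrsim e^{-(2+5\eta)Q}$. By \eqref{e:parent} and \eqref{e:R}, the part of this integral where $g_\Phi(q-p)<e^{-Q/16}$ is $\lesssim e^{-(2\tau^2+\beta/16)Q}$. This part is of smaller order, because $2\tau^2\ge2-24\eta$ and $\beta/16>29\eta$. Therefore
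\[
\E\sum_{p,q\in\Phi}^{\ne}1\{(\bX_p,\bX_q)\in\mathcal A_n\}
=\lambda^2\iint a(p,q)g_\Phi(q-p)\dd p\dd q\gtrsim e^{-(2+5\eta+1/16)Q}.
\]
The pairs for which the other clusters have at least $e^{n/2}$ points in $W$ contribute at most
\[
\E(R_\tau^2R_*)\le\|R_\tau\|_4^2\|R_*\|_2\lesssim e^{-(2\tau^2+1/8)Q}.
\]
This is again of smaller order, because $1/16>29\eta$. Hence $\E N_n\gtrsim e^{-3Q}$ for every test sequence, and Lemma~\ref{l:two}(b) contradicts Lemma~\ref{l:gauss}. \qed

\subsection{Joint intensities}

\noindent{\it Proof of Theorem~\ref{t:indet}:}
By increasing $s$, we may assume that it is an integer larger than $d/2+1$. Let $c_1$ be the covariance function with spectral density $a(1+\|\xi\|^2)^{-s}$. Then $c-c_1$ is positive semi-definite. The reproducing kernel Hilbert space $H_1$ of $c_1$ is the Sobolev space of order $s$. Its inner product is a sum of integrals of products of derivatives, so functions with disjoint supports are orthogonal.

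Let $H_0\subset H_1$ be the closed subspace of functions vanishing outside the open unit ball. Denote its norm by $|\cdot|_0$ and its reproducing kernel by $c_0$. Let $\zeta$ be a centered Gaussian field with covariance function $c_0$. It vanishes outside the ball. It has a continuous version, since the variances of its increments are bounded by those for $c_1$.

\emph{Step 1: a local perturbation.} Define
\[
\varphi(x)=\{(1-\|x\|^2)^+\}^{4s},\qquad f_z(x)=2\arctan\{z\varphi(x)\},\qquad z\in\R .
\]
For $z\ge0$ we have $f_z(x)=\psi\{z^{1/(4s)}(1-\|x\|^2)\}$, where $\psi(t)=2\arctan\{(t^+)^{4s}\}$ has bounded continuous derivatives up to order $s$. Also $f_{-z}=-f_z$. Hence $f_z\in H_0$ and
\[
|f_z|_0^2\le K_0(1+|z|)^{1/2}
\]
for a constant $K_0$. The map $z\mapsto f_z\in H_0$ is continuous.

The function $\omega(z)=\exp\{-(K_0+2)(1-iz)^{1/2}\}$ is analytic on the closed upper half-plane. There it satisfies $|\omega(z)|\le\exp\{-(K_0/2+1)(1+|z|)^{1/2}\}$. Therefore
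\[
G=\int_\R\omega(z)\exp\{i\zeta[f_z]+|f_z|_0^2/2\}\dd z
\]
is a bounded measurable function of $\zeta$. It is real, because replacing $z$ by $-z$ conjugates the integrand. For real $t_j$, Gaussian integration gives
\begin{equation}\label{e:shift}
\E\big\{Ge^{\sum_jt_j\zeta(x_j)}\big\}=\E\big\{e^{\sum_jt_j\zeta(x_j)}\big\}\int_\R\omega(z)\,e^{i\sum_jt_jf_z(x_j)}\dd z .
\end{equation}
Now
\[
e^{if_z(x)}=\frac{1+iz\varphi(x)}{1-iz\varphi(x)}
\]
is analytic in $z$ and bounded by one on the upper half-plane. By Cauchy's theorem, the integral in \eqref{e:shift} vanishes when all $t_j=1$. The case of no points gives $\E G=0$. So $1+\theta G$ is a probability density with respect to the distribution of $\zeta$ for all small $|\theta|$. Let $\zeta^\theta$ have the resulting distribution. Then $e^{\zeta^\theta}$ and $e^\zeta$ have the same product moments of all orders.

We also need the integral for one point $x$ with $\|x\|<1$ and $t=1/2$. The function $e^{if_z(x)/2}$ extends analytically to the upper half-plane cut along $\{iy:y\ge1/\varphi(x)\}$. Deforming the contour onto the two sides of the cut gives
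\begin{equation}\label{e:half}
I(x):=\int_\R\omega(z)e^{if_z(x)/2}\dd z=-2\int_{1/\varphi(x)}^\infty\omega(iy)\Big\{\frac{y\varphi(x)-1}{y\varphi(x)+1}\Big\}^{1/2}\dd y<0 .
\end{equation}

\emph{Step 2: a stationary field.} Let $\Psi$ consist of those points of a unit rate Poisson process which have no other point within distance $3$. It has intensity $\lambda_0>0$ and a finite range of dependence. The translates of $H_0$ by the points of $\Psi$ are orthogonal subspaces of $H_1$. It follows that
\[
c_\Psi(u,v)=c(u,v)-\sum_{p\in\Psi}c_0(u-p,v-p)
\]
is positive semi-definite. The variances of its increments are bounded by those for $c$.

Given $\Psi$, let $Y_\Psi$ be a continuous centered Gaussian field with covariance function $c_\Psi$. Let $\zeta_p^\theta$, $p\in\Psi$, be independent copies of $\zeta^\theta$, independent of $Y_\Psi$. Put
\[
Y^\theta(u)=Y_\Psi(u)+\sum_{p\in\Psi}\zeta_p^\theta(u-p),
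\]
and let $\bX^\theta$ be the Cox process driven by $\exp(\mu+Y^\theta)$. The construction is stationary. It is isotropic if $c$ is, because $\varphi$ is radial.

Given $\Psi$, the field $Y^0$ is centered Gaussian with covariance function $c$. So $\bX^0$ is distributed as $\bX$. By Step~1, $\E\{e^{\sum_jY^\theta(x_j)}\mid\Psi\}$ does not depend on $\theta$. Hence all $\bX^\theta$ have the same joint intensities.

\emph{Step 3: mixing and singularity.} Fix points $x_j$ and real numbers $t_j,t_j'$. For large $\|v\|$, the restrictions of $\Psi$ to the unit balls about the $x_j$ and about the $x_j+v$ are independent. Also $c_\Psi=c$ between the two groups of points. Thus
\begin{align*}
&\E e^{i\sum_jt_jY^\theta(x_j)+i\sum_jt'_jY^\theta(x_j+v)}\\
&\qquad=e^{-\sum_{j,l}t_jt'_l\tilde c(x_j-x_l-v)}\;\E e^{i\sum_jt_jY^\theta(x_j)}\;\E e^{i\sum_jt'_jY^\theta(x_j)} .
\end{align*}
The first factor tends to one. These exponentials span a dense subspace of the square integrable functions of $Y^\theta$, so $Y^\theta$ is mixing. A Cox process with a mixing random intensity is mixing (Daley and Vere-Jones, 2008, Section~12.3).

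At most one of the unit balls about the points of $\Psi$ contains $o$. By \eqref{e:shift},
\[
\E e^{Y^\theta(o)/2}=e^{\tilde c(o)/8}\Big\{1+\theta\lambda_0\int_{\|x\|<1}I(x)\dd x\Big\},
\]
which is strictly decreasing in $\theta$ by \eqref{e:half}. The distribution of a Cox process determines that of its continuous random intensity. So the $\bX^\theta$ have distinct distributions. Being ergodic, these are mutually singular. \qed

\medskip
\noindent{\it Proof of Theorem~\ref{t:det}:}
Let the spectral measure be supported by $D=\{\xi:a\le\|\xi\|\le b\}$, where $a>0$. Let $\Gamma$ be the closure in $L^2$ of the set of finite sums $\sum_jY(x_j)$, with repeated points and the empty sum allowed. We first show that $\Gamma$ is the closed linear span of $\bY$.

Choose a continuous probability density $w$ on $\R^d$ with $w(o)>0$ whose Fourier transform vanishes for $\|\xi\|\ge a$. If $v$ has density $w$ and $\xi\in D$, then $\xi\cdot v$ is uniform modulo $2\pi$. The function $L(t)=\log|1+e^{it}|$ has mean zero over a period, and $L(\xi\cdot v)\ge1/2$ for $\|v\|\le1/b$.

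Let $v_1,v_2,\ldots$ be independent with density $w$ conditioned on $\|v\|>1/b$. It follows that, for $R$ large enough,
\[
\sup_{\xi\in D}\E\max\{L(\xi\cdot v_1),-R\}<0 .
\]
The truncated function is bounded and continuous, and $D$ is compact. By the uniform law of large numbers, $\prod_{l=1}^N(1+e^{i\xi\cdot v_l})\to0$ uniformly on $D$, almost surely. Fix such a sequence. Expand the product as $\sum_{j=1}^{2^N}e^{i\xi\cdot y_j}$, where $y_1=o$. By the spectral representation, for every $x$,
\begin{equation}\label{e:zero}
\sum_{j=1}^{2^N}Y(x+y_j)\to0\quad\text{in }L^2 .
\end{equation}
So $-Y(x)\in\Gamma$, and $\Gamma$ is a closed group.

The map $u\mapsto Y(u)\in L^2$ is smooth, since $D$ is compact. For real $t$, therefore,
\[
\sum_{j=0}^{N-1}\Big\{Y\Big(x+\frac{j+t}{N}y\Big)-Y\Big(x+\frac jNy\Big)\Big\}\to t\{Y(x+y)-Y(x)\}.
\]
Thus $\Gamma$ contains the closed linear span of the increments of $\bY$. By \eqref{e:zero}, that span contains $Y(x)=\lim2^{-N}\sum_j\{Y(x)-Y(x+y_j)\}$. This proves the claim.

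Now consider a Cox process with the same joint intensities as $\bX$. Its driving random measure, divided by $e^\mu$, has moment measures with the continuous densities $\E\exp\sum_jY(x_j)$. Its averages over shrinking balls about $x$ are therefore Cauchy in every $L^{2k}$. Their limits $\Lambda'(x)\ge0$ satisfy
\[
\E\prod_j\Lambda'(x_j)=\E\exp\sum_jY(x_j)
\]
for all $x_j$, repeated or not. A second moment calculation shows that the mass of a bounded set is the mean square integral of $\Lambda'$ over that set. It thus suffices to identify the finite-dimensional distributions of $\Lambda'$.

For $V=\sum_jY(x_j)$, put $\Pi(V)=\prod_j\Lambda'(x_j)$. We have
\[
\E\{\Pi(V)-\Pi(V')\}^2=\E(e^V-e^{V'})^2 .
\]
So $\Pi$ is well defined and extends to a continuous map from $\Gamma$ to $L^2$. The relations
\[
\Pi(V)\ge0,\quad\Pi(0)=1,\quad\Pi(V+V')=\Pi(V)\Pi(V'),\quad\E\Pi(V)=\E e^V
\]
pass to the limit. Since $\Gamma$ is a linear space, they imply $\Pi(V)>0$ almost surely and $\Pi(tV)=\Pi(V)^t$ for rational $t$. Hence
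\[
\E\exp\sum_jt_j\log\Lambda'(x_j)=\E\exp\sum_jt_jY(x_j)
\]
for all rational $t_j$, and by convexity for all real $t_j$. So $\log\Lambda'$ has the finite-dimensional distributions of $\bY$. \qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Ancel, F.~D., Dobrowolski, T. and Grabowski, J. (1994). Closed subgroups in Banach spaces. \emph{Studia Mathematica} 109, 277--290.
\item Bartlett, M.~S. (1964). The spectral analysis of two-dimensional point processes. \emph{Biometrika} 51, 299--311.
\item Borodin, P.~A. and Konyagin, S.~V. (2018). Convergence to zero of exponential sums with positive integer coefficients and approximation by sums of shifts of a single function on the line. \emph{Analysis Mathematica} 44, 163--183.
\item Coeurjolly, J.-F., M{\o}ller, J. and Waagepetersen, R. (2017). Palm distributions for log Gaussian Cox processes. \emph{Scandinavian Journal of Statistics} 44, 192--203. arXiv:1506.04576.
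\item Coles, P. and Jones, B. (1991). A lognormal model for the cosmological mass distribution. \emph{Monthly Notices of the Royal Astronomical Society} 248, 1--13.
\item Daley, D.~J. and Vere-Jones, D. (2008). \emph{An Introduction to the Theory of Point Processes, Volume II}, 2nd ed. Springer, New York.
\item Diggle, P.~J., Moraga, P., Rowlingson, B. and Taylor, B.~M. (2013). Spatial and spatio-temporal log-Gaussian Cox processes: extending the geostatistical paradigm. \emph{Statistical Science} 28, 542--563.
\item Eisenbaum, N. and Kaspi, H. (2006). A characterization of the infinitely divisible squared Gaussian processes. \emph{Annals of Probability} 34, 728--742.
\item Foss, S., Korshunov, D. and Zachary, S. (2013). \emph{An Introduction to Heavy-Tailed and Subexponential Distributions}, 2nd ed. Springer, New York.
\item Heyde, C.~C. (1963). On a property of the lognormal distribution. \emph{Journal of the Royal Statistical Society B} 25, 392--393.
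\item Kerscher, M. (2001). Constructing, characterizing, and simulating Gaussian and higher-order point distributions. \emph{Physical Review E} 64, 056109. arXiv:astro-ph/0102153.
\item Lifshits, M. (2012). \emph{Lectures on Gaussian Processes}. Springer, Heidelberg.
\item Macchi, O. (1975). The coincidence approach to stochastic point processes. \emph{Advances in Applied Probability} 7, 83--122.
\item McCullagh, P. and M{\o}ller, J. (2006). The permanental process. \emph{Advances in Applied Probability} 38, 873--888.
\item M{\o}ller, J. (2003). Shot noise Cox processes. \emph{Advances in Applied Probability} 35, 614--640.
\item M{\o}ller, J., Syversveen, A.~R. and Waagepetersen, R.~P. (1998). Log Gaussian Cox processes. \emph{Scandinavian Journal of Statistics} 25, 451--482.
\item M{\o}ller, J. and Torrisi, G.~L. (2005). Generalised shot noise Cox processes. \emph{Advances in Applied Probability} 37, 48--74.
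\item Shanbhag, D.~N. and Westcott, M. (1977). A note on infinitely divisible point processes. \emph{Journal of the Royal Statistical Society B} 39, 331--332.
\item Thorin, O. (1977). On the infinite divisibility of the lognormal distribution. \emph{Scandinavian Actuarial Journal} 1977, 121--148.
\end{list}

\end{document}
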